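\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Quantum walks as Dirac fermions in curved space-time, to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Discrete-time quantum walks (QWs) are known to reproduce the Dirac equation in curved space-time at first order in the lattice step $\eps$. We prove that the ordinary nearest-neighbour walk reproduces it with error $O(\eps^p)$, for any prescribed $p$, if its coins are suitably chosen and it is observed every $n$ steps. No step, shift or spin component is added as $p$ increases. The result holds in any dimension, with mass and gauge fields, for every smooth metric whose light cones lie strictly inside those of the lattice. The coin has the dimension of the spinor when $g_{0i}=0$, and twice that dimension otherwise. If $n$ is allowed to grow, however slowly, the error becomes smaller than every power of $\eps$. We also prove that the light-cone threshold cannot be raised, and that order $p$ requires $n\ge p$ when the coordinate speed of light is not uniform. A massive fermion crossing the horizon of a four-dimensional Schwarzschild black hole serves as an example.
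\end{abstract}

\maketitle

Quantum walks (QWs) go back to Feynman's checkerboard model of the electron \cite{FH}. In their modern form \cite{ADZ,BB,Meyer}, they alternate on-site unitary operations, called coins, with spin-dependent shifts to neighbouring sites. Both operations are available for cold atoms, trapped ions and photons \cite{Karski,Zahringer,Schreiber}, so that QWs are natural simulators of relativistic propagation.

In flat space-time, the accuracy of such simulations has received much attention. Convergence to the Dirac equation is proved in \cite{ANF,MS}. Symmetric and higher-order splittings are studied in \cite{FML,Farrelly,KH}, and the difficulty that each factor must be a shift by a whole number of sites is pointed out in \cite{Farrelly}.

Gravity was brought in by Di Molfetta, Brachet and Debbasch \cite{DBD13}. They found a walk on the line whose formal continuous limit, taken on every second step, is the massless Dirac equation in $(1+1)$-dimensional curved space-time. Electric fields, masses and general coordinates followed \cite{DBD14,AFF,Mallick}, as did two-dimensional lattices \cite{AD,ADMP}. The widest class of equations was reached by Arrighi and Facchini \cite{AF}, whose paired and encoded walks cover all dimensions. Debbasch \cite{Deb} keeps the number of components minimal in arbitrary $(1+1)$ coordinates by changing the shift operator. As far as we know, all these limits are obtained by matching terms of first order in the lattice step. General algorithms for lattice Hamiltonians \cite{HHKL} do reach high precision, but they are not coined walks, and their depth carries extra logarithmic factors.

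This Letter shows that, in curved space-time, every order of accuracy can be reached by changing the coins alone. The lattice, the shifts and the number of steps per unit time stay the same, and this number can be arbitrarily close to the minimum allowed by causality. The result is an error bound on solutions, and it is completed by three converse statements.

We work on the lattice $\eps\mathbb Z^d$, with time step $\eps\in(0,1]$. Any other ratio of the space and time steps is reduced to this one by rescaling $x$. The coin space is $\mathbb C^N$ with $N$ even, and $X,Y,Z$ are the Pauli matrices tensored with the identity of $\mathbb C^{N/2}$. The shift $S_i=\exp(\eps Z\partial_i)$ moves one half of the components by one site along the $i$-th axis, and the other half by one site in the opposite direction. The walk is
\begin{equation}
\Psi_{j+1}=C_{j,d}\,S_d\cdots C_{j,1}\,S_1\,\Psi_j ,
\label{walk}
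\end{equation}
where each coin $C_{j,i}$ is a site-dependent matrix in $U(N)$. It conserves $\|\Psi\|_\eps^2=\eps^d\sum_x|\Psi(x)|^2$. For $d=1$ and $N=2$, this is the walk of \cite{DBD13} with a general coin. Following that reference, we observe the walk through a stroboscope of period $n$, that is, at the steps $j$ which are multiples of $n$.

The equations to be simulated are those considered in \cite{AF}:
\begin{equation}
\partial_t\psi=L\psi,\qquad
L=\sum_{i=1}^d\Big(A^i\partial_i+\tfrac12(\partial_iA^i)\Big)+B .
\label{pde}
\end{equation}
The matrices $A^i(t,x)$ are Hermitian, $B(t,x)$ is anti-Hermitian, and all are smooth. For coefficients and coins, ``smooth'' will mean infinitely differentiable and bounded together with each derivative. We use the standard facts \cite{Friedrichs,Kato} that the propagator $E(t',t)$ of (\ref{pde}) is unitary on $L^2$, has finite propagation speed, and has norm at most $e^{K_s|t'-t|}$ on each Sobolev space $H^s$. The norm of $H^s$ is written $\|\cdot\|_{H^s}$, and $s_0=\lfloor d/2\rfloor+2$. Assume for now that, for some $\lambda\in(0,1)$ and all $i,t,x$,
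\begin{equation}
\tr A^i=0,\qquad \|A^i\|\le\lambda .
\label{hyp}
\end{equation}
The main result is the following.

\medskip\noindent
(I) {\it For every $p\ge1$ there is an integer $n_0$, depending only on $p,d,N,\lambda$, with this property. For every even $n\ge n_0$ and every equation (\ref{pde}) obeying (\ref{hyp}), there are coins for which the walk (\ref{walk}), started from the lattice values of $\psi(0)$, satisfies
\begin{equation}
\|\Psi_j-\psi(j\eps)\|_\eps\le K\,\eps^q\,\|\psi(0)\|_{H^{q+s_0}},\qquad q=1,\dots,p,
\label{main}
\end{equation}
whenever $n$ divides $j$ and $j\eps\le T$. Here $T$ is arbitrary, the coins do not depend on $\psi(0)$, and $K$ depends neither on $\eps$ nor on $\psi(0)$.}
\medskip

The trace condition is removed by doubling the coin. Indeed, if $\|A^i\|\le\lambda$, then (I) applies to the matrices $A^i\oplus(-A^i)$ and $B\oplus0$, with initial state $\psi(0)\oplus0$.

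The proof divides each period in two. A fraction $\lambda$ of the steps carries out a rough transport, and the remaining steps repair its errors up to order $p$. There is room for the repair because an error $\ell^k\eps^k\partial^k$ can be cancelled in $O(\ell)$ steps, while terms with fewer derivatives cost $O(1)$ steps whatever their amplitude. Correction by group commutators is borrowed from the Solovay--Kitaev algorithm \cite{DN}, and the scaling in $\ell$ from the ball--box theorem \cite{NSW}. Neither theorem is needed below. We also use the identity
\begin{equation}
V_\pm ZV_\pm^\dagger=(\cos\theta)Z\pm(\sin\theta)X,\qquad V_\pm=e^{\mp\ii\theta Y/2}.
\label{tilt}
\end{equation}
It shows that two shifts with tilted spin axes transport at the mean speed $\cos\theta$, which is the mechanism at work in \cite{DBD13}.

We begin with the expansions in $\eps$. Coins and shifts act on functions of $x\in\mathbb R^d$ as well as on lattice functions, and restriction to the lattice commutes with both. Call a family $W(t,\eps)$ of unitary operators on $L^2(\mathbb R^d,\mathbb C^N)$ {\it regular} if there are differential operators $W_k(t)$, of order at most $k$ and with smooth coefficients, such that
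\begin{equation}
\Big\|\Big(W-\sum_{k<r}\eps^kW_k\Big)\phi\Big\|_{H^s}\le K_{r,s}\,\eps^r\|\phi\|_{H^{s+r}}
\label{reg}
\end{equation}
for all integers $r,s\ge0$, uniformly in $t$ and $\eps$. We write $W=W'+O(\eps^r)$ when two expansions agree for $k<r$. Products of regular families are regular, and their expansions multiply. By Taylor's formula, the shifts $S_i^{\pm1}$ and all coins that are smooth in $(t,x,\eps)$ are regular. So is the exact evolution over one period, $E=E(t+n\eps,t)$, because $\partial_t^k\psi=L_k\psi$ with $L_0=1$ and $L_{k+1}=(\partial_tL_k)+L_kL$.

Put $D=-\ii\partial$ and, in multi-index notation, $W_k=\sum_{|\alpha|\le k}w_{k,\alpha}D^\alpha$. The {\it symbol} of $W$ is the formal series
\begin{equation}
\sigma_W(\kappa)=\sum_\alpha w_{|\alpha|,\alpha}(t,x)\,\kappa^\alpha .
\end{equation}
Leading coefficients of differential operators multiply, so $\sigma_{WW'}=\sigma_W\sigma_{W'}$. The symbol of a coin is its value at $\eps=0$, and
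\begin{equation}
\sigma_{S_i}=e^{\ii\kappa_iZ},\qquad \sigma_E=e^{\ii n\,\kappa\cdot A(t,x)} .
\label{symbols}
\end{equation}
We say that $W$ has {\it size} at most $\ell$ if $\sum_{|\alpha|=k}\|w_{k,\alpha}\|\le\ell^k$ for $0\le k\le p$ and all $t,x$. Sizes are subadditive under products, since $\sum_j\ell^j\ell'^{\,k-j}\le(\ell+\ell')^k$. Coins have size $0$ and shifts have size at most $1$.

A {\it word} is a finite product of smooth coins and of operators $S_i^{\pm2}$, and its {\it length} is the number of the latter. The inverse of a word is a word of the same length. The size of a word is at most twice its length. Since $\tr Z=0$, the determinant of its symbol does not depend on $\kappa$. Words produce the corrections that we need at each order:

\medskip\noindent
(II) {\it Let $k\ge1$ and $\ell\ge1$. Let $\Lambda$ be a formally anti-Hermitian differential operator of order at most $k$, with smooth coefficients. Suppose that its coefficients of order $k$ are traceless and have norm at most $\ell^k$. Then some word of length at most $c_k\ell$ equals $1+\eps^k\Lambda+O(\eps^{k+1})$, where $c_k$ depends only on $k,d,N$.}
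\medskip

To prove this, call $\Lambda$ the $k$-th term of $W$ if $W=1+\eps^k\Lambda+O(\eps^{k+1})$. By unitarity, a $k$-th term is formally anti-Hermitian, and therefore its coefficients of highest order in $D$ are anti-Hermitian matrices. Multiplying words adds their $k$-th terms, and inversion changes the sign. Moreover,
\begin{equation}
WW'W^{-1}W'^{-1}-1=[W-1,W'-1]\,W^{-1}W'^{-1}.
\label{comm}
\end{equation}
Hence, if $W$ has $k$-th term $\Lambda$ and $W'$ has $k'$-th term $\Lambda'$, their group commutator has $(k+k')$-th term $[\Lambda,\Lambda']$. Let $u(t,x)$ be a smooth anti-Hermitian matrix. We say that a word {\it yields} $(k,\alpha,u)$ if its $k$-th term is $uD^\alpha$ plus terms of order less than $|\alpha|$. We write $1_i$ for the multi-index of $D_i$, and treat four cases.

(a) {\it $\alpha=0$.} The coin $\exp(\eps^ku)$ yields $(k,0,u)$ and has length zero.

(b) {\it $k=1$, $\alpha=1_i$, $u$ traceless, $\|u\|\le\ell$.} The unitary conjugates of $\ii Z$ span a nonzero ideal of the simple Lie algebra $su(N)$, hence all of it. Fix a basis $\ii Z_b=\ii O_bZO_b^\dagger$, with constant unitaries $O_b$. Write $u=\sum_bf_b\,\ii Z_b$, and take a positive integer $h=O(\ell)$ with $|f_b|\le h$. Define a smooth angle by $\cos\theta=f_b/4h$. By (\ref{tilt}), the word
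\[
O_b\,V_+S_i^{2h}V_+^\dagger\,V_-S_i^{2h}V_-^\dagger\,O_b^\dagger
\]
yields $(1,1_i,f_b\,\ii Z_b)$. The product over $b$ yields $(1,1_i,u)$ and has length $O(\ell)$.

(c) {\it $k\ge2$, $0<|\alpha|\le k$, $u$ traceless.} Since $su(N)$ is spanned by commutators, we can write $u=\sum_b[\ii Z_b,u_b]$, where the $u_b\in su(N)$ are fixed linear functions of $u$. Choose $i$ with $\alpha_i>0$, and an integer $h\ge1$. By (\ref{comm}), the commutator of $O_bS_i^{2h}O_b^\dagger$ with a word yielding $(k-1,\alpha-1_i,u_b/2h)$ yields $(k,\alpha,[\ii Z_b,u_b])$. We multiply over $b$ and argue by induction on $k$. If $|\alpha|=k$ and $\|u\|\le\ell^k$, take $h=\lceil\ell\rceil$. Then $\|u_b/2h\|=O(\ell^{k-1})$, the induction ends on case (b), and the length is $O(\ell)$. If $|\alpha|<k$, take $h=1$. The induction now ends on case (a), so the length is $O(1)$, however large $u$ is.

(d) {\it $0<|\alpha|<k$, and $u=\ii f$ is a multiple of the identity.} Matrix commutators cannot produce such a term, and we use an oscillating coin instead. Set $\omega=1+\sup|f|$ and $g=f/[\omega(\alpha_1+1)]$. Since $|g|\le1$, case (c) provides a word $W$ of length $O(1)$ whose $k$-th term is
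\[
\ii gZ\,D_1D^{\alpha}+\sum_{|\nu|=|\alpha|}z_\nu D^\nu+\dots ,
\]
where the dots stand for orders less than $|\alpha|$. The coin $V=e^{-\ii\omega x_1Z}$ satisfies $VD_1V^\dagger=D_1+\omega Z$, and it commutes with $Z$ and with the other $D_i$. As $Z^2=1$, the $k$-th term of $VWV^\dagger W^{-1}$ is
\[
\ii f\,D^\alpha+\sum_{|\nu|=|\alpha|}\big(Vz_\nu V^\dagger-z_\nu\big)D^\nu+\dots .
\]
The matrices in the sum are traceless. They are also anti-Hermitian, because the leading coefficients of a $k$-th term are. Case (c) cancels them with length $O(1)$, and the resulting word yields $(k,\alpha,\ii f)$.

All the implied constants depend only on $k,d,N$. Now reproduce the monomials of order $k$ of $\Lambda$ by (b) or (c), with total length $O(\ell)$. What remains of $\Lambda$ is anti-Hermitian and of order at most $k-1$. Split its leading coefficients into traceless and scalar parts, reproduce them by (a), (c) and (d), and continue down to order zero. This adds a length $O(1)$ and proves (II). Iteration over $k$ gives the repair step:

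\medskip\noindent
(III) {\it Let $R$ be regular, with $R_0=1$, $\det\sigma_R=1$, and size at most $\ell$, where $\ell\ge1$. Then some word $G$ of length at most $\Gamma\ell$ satisfies $G=R+O(\eps^{p+1})$. The constant $\Gamma\ge1$ depends only on $p,d,N$.}
\medskip

Start from $R^{(1)}=R$ and $\ell_1=\ell$. Suppose that $R^{(k)}=1+O(\eps^k)$, with $k\le p$, has size at most $\ell_k$ and a symbol of determinant one. The part of degree $k$ of this determinant is the trace of the part of degree $k$ of the symbol, so that trace vanishes. Thus (II) provides a word $G_k$, of length at most $c_k\ell_k$, with the same $k$-th term as $R^{(k)}$. The determinant of $\sigma_{G_k}$ equals its value at $\kappa=0$, which is one. Hence $R^{(k+1)}=R^{(k)}G_k^{-1}$ satisfies the same hypotheses at order $k+1$, with $\ell_{k+1}=(1+2c_k)\ell_k$. The word $G=G_p\cdots G_1$ proves (III).

We turn to the rough transport. Let $\mathcal K$ be the set of traceless Hermitian matrices of norm at most one. Their eigenvalues fill the polytope $\{y\in[-1,1]^N:\sum_a y_a=0\}$. At a vertex, at least $N-1$ coordinates equal $\pm1$. Because $N$ is even, the last one is then an odd integer, and so it equals $\pm1$ too. Therefore $\mathcal K$ is the convex hull of the unitary conjugates of $Z$.

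Fix $\delta\in(0,1)$. Cover $\mathcal K$ by finitely many open balls of radius $\delta/2$ centred in $\mathcal K$, take a subordinate smooth partition of unity, and write each centre as a convex combination of conjugates of $Z$. This gives conjugates $\hat Z_1,\dots,\hat Z_M$ and smooth weights $\rho_a(A)\ge0$, of sum one, such that $\|\sum_a\rho_a(A)\hat Z_a-A\|\le\delta/2$ on $\mathcal K$.

These weights must be turned into whole numbers of steps without losing smoothness. Choose a smooth path $U(y)$ in $U(N)$, $1\le y\le M$, with $U(a)ZU(a)^\dagger=\hat Z_a$ at integer points. Choose a smooth $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and an even integer $m\ge8M/\delta$. With $\tau_a=\rho_1+\dots+\rho_a$ and $\tau_0=0$, put
\begin{equation}
U_l(A)=U\Big(1+\sum_{a=1}^{M-1}\chi\big(l-m\tau_a(A)\big)\Big),\qquad l=1,\dots,m .
\end{equation}
Then $U_l=U(a)$ whenever $m\tau_{a-1}+1\le l\le m\tau_a$. The number of such $l$ lies between $m\rho_a-2$ and $m\rho_a$, and at most $2M$ indices are left over. Consequently, on $\mathcal K$,
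\begin{equation}
\Big\|\frac1m\sum_{l=1}^mU_l(A)ZU_l(A)^\dagger-A\Big\|\le\frac\delta2+\frac{4M}{m}\le\delta .
\label{avg}
\end{equation}
By (\ref{hyp}), $A^i/\lambda$ lies in $\mathcal K$. We may thus define the smooth coins $U_{l,i}=U_l(A^i(t,x)/\lambda)$ and the operators
\begin{equation}
Q=\prod_{l=1}^m\big(U_{l,d}S_dU_{l,d}^\dagger\big)\cdots\big(U_{l,1}S_1U_{l,1}^\dagger\big),\qquad
P=Q^{r},\qquad r=\lfloor\lambda n/m\rfloor .
\end{equation}
The rough transport $P$ takes $rm\le\lambda n$ steps. Its defect $R=EP^{-1}$ is regular and has $R_0=1$. Also $\det\sigma_R=1$, by (\ref{hyp}) and (\ref{symbols}).

We next bound the size of $R$. By (\ref{avg}), the matrices $\tilde A^i=(\lambda/m)\sum_lU_{l,i}ZU_{l,i}^\dagger$ obey $\|\tilde A^i-A^i\|\le\delta$, and clearly $\|\tilde A^i\|\le\lambda$. The symbols involved are entire functions of $\kappa$. Take $n\ge m$ and complex $\kappa$ with all $|\kappa_i|\le1$. The matrix $\sigma_Q(\kappa/n)^{-1}$ is a product of $md$ exponentials whose exponents have norm at most $1/n$ and add up to $-\ii m\,\kappa\cdot\tilde A/(\lambda n)$. This product and the exponential of the sum both have norm at most $e^{dm/n}$, and they differ by $O(m^2/n^2)$. Since $r\le n/m$, their $r$-th powers differ by $O(m/n)$. Finally, $rm\tilde A^i/(\lambda n)$ differs from $A^i$ by at most $\delta+m/n$. Hence
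\begin{equation}
\|\sigma_R(\kappa/n)-1\|=\big\|e^{\ii\kappa\cdot A}\,\sigma_Q(\kappa/n)^{-r}-1\big\|\le c\,(\delta+m/n),
\end{equation}
where $c\ge1$ depends only on $d$. By Cauchy's inequalities, the coefficient of $\kappa^\alpha$ in $\sigma_R(\kappa)$ has norm at most $c(\delta+m/n)n^{|\alpha|}$ for $\alpha\ne0$. We now fix the parameters, in this order:
\begin{equation}
\eta=\frac{1-\lambda}{4\Gamma},\qquad \delta=\frac{\eta^p}{2c\,d^{\,p}},\qquad m\ \text{as above},\qquad n_0\ge\max\Big(\frac m\delta,\frac1\eta\Big).
\end{equation}
They depend only on $p,d,N,\lambda$. There are at most $d^k$ multi-indices of order $k$, so for $n\ge n_0$ the size of $R$ is at most $\eta n$, and $\eta n\ge1$. By (III), a word $G$ of length at most $(1-\lambda)n/4$ satisfies
\begin{equation}
F:=GP=E+O(\eps^{p+1}).
\label{local}
\end{equation}

It remains to fit $F$ into exactly $n$ steps of the form (\ref{walk}). The shifts commute with one another, and $XS_iX=S_i^{-1}$. Each $S_i^{\pm2}$ is thus a product of two factors $S_d^{\pm1}\cdots S_1^{\pm1}$ with suitable signs, and costs two steps. So $G$ takes at most $(1-\lambda)n/2$ steps. The number of steps left unused by $G$ and $P$ is even, and it is at least $(1-\lambda)n/2\ge2$. We fill them with copies of $(XS_d\cdots S_1)^2=1$, placed at the start of the period. The whole product then begins with the shift $S_1$ and runs through the directions cyclically. After adjacent coins are merged, it consists of $n$ steps (\ref{walk}). In each period, $t$ is set to the time at which that period starts.

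The error bound now follows from unitarity. Sobolev's inequality, rescaled to each lattice cell and summed over cells, gives $\|\phi\|_\eps\le c'\|\phi\|_{H^{s_0-1}}$ uniformly in $\eps\le1$. On the lattice, with $t=j\eps$,
\[
\Psi_{j+n}-\psi(t+n\eps)=F\big(\Psi_j-\psi(t)\big)+(F-E)\psi(t).
\]
The operator $F$ preserves $\|\cdot\|_\eps$. By (\ref{reg}) and (\ref{local}), the last term has norm at most $K'\eps^{q+1}\|\psi(0)\|_{H^{q+s_0}}$ for $q\le p$ and $t\le T$. Summing over at most $T/(n\eps)$ periods gives (\ref{main}). This completes the proof of (I).

A single family of walks can achieve all orders at once. Fix the equation and $T$, and let $n_p$ and $K_p$ be a period and a constant supplied by (I). Let $f(\eps)\le\ln(1/\eps)$ tend to infinity as slowly as one likes. For each small $\eps$, use the largest $p$ such that $p$, $n_p$ and $K_p$ are all at most $f(\eps)$. This $p$ tends to infinity as $\eps\to0$. The period is then at most $f(\eps)$ and, for {\it every} $q$ and all sufficiently small $\eps$,
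\begin{equation}
\|\Psi_j-\psi(j\eps)\|_\eps\le\eps^q\ln(1/\eps)\,\|\psi(0)\|_{H^{q+s_0}}
\label{allorders}
\end{equation}
at the observed steps. In particular, fix $b\in(0,1)$ and consider normalized initial states with wave numbers at most $\eps^{-1+b}$. For them the right-hand side is $O(\eps^{bq-s_0}\ln(1/\eps))$. The error is thus smaller than every power of $\eps$, uniformly over all initial states whose wavelengths exceed the lattice step by a factor $\eps^{-b}$.

To apply these results to gravity, write the metric as
\begin{equation}
ds^2=\mathcal N^2dt^2-h_{ik}(dx^i+\beta^idt)(dx^k+\beta^kdt).
\end{equation}
Take the orthonormal frame made of $e_0=(\partial_t-\beta^i\partial_i)/\mathcal N$ and of spatial vectors $e_a=e_a^i\partial_i$. Let $\Phi$ solve the Dirac equation, with any mass and any unitary gauge field, and set $\psi=(\det h)^{1/4}\Phi$. Solving for $\partial_t\psi$ gives a first-order system with
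\begin{equation}
A^i=\beta^i-\mathcal N\sum_{a=1}^de_a^i\,\gamma^0\gamma^a .
\end{equation}
Conservation of the Dirac current says that $\int\psi^\dagger\psi\,dx$ is constant. The generator is therefore formally anti-Hermitian, and has the form (\ref{pde}). The spin connection, the mass and the gauge field enter only through $B$. The matrices $\gamma^0\gamma^a$ are Hermitian and traceless, anticommute, and square to one. Hence
\begin{equation}
\tr A^i=N\beta^i,\qquad \|A^i\|=|\beta^i|+\mathcal N\sqrt{h^{ii}} .
\end{equation}
The last quantity is the largest value of $|dx^i/dt|$ on the light cone. So the inequality in (\ref{hyp}) says that the physical light cones lie strictly inside those of the lattice, and the trace condition says that $g_{0i}=0$. In $(3+1)$ dimensions with $g_{0i}=0$, a four-state coin simulates a Dirac fermion to all orders, and a two-state coin does the same for a Weyl fermion. The period $n_0$ does not depend on the curvature, the mass or the gauge field.

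As an example, take the Schwarzschild black hole in Lema\^itre coordinates,
\begin{equation}
ds^2=dt^2-\frac{r_g}{r}\,d\varrho^2-r^2d\Omega^2,\qquad r=r_g^{1/3}\Big[\frac32(\varrho-t)\Big]^{2/3},\qquad \varrho>t\ge0 .
\end{equation}
Reference \cite{DBD13} keeps the radial part and sets $x=\xi\varrho$, with a constant $\xi>0$. This gives $A=\xi\sqrt{r/r_g}\,Z$ and $B=0$ on the domain $r\le r_g/\xi^2$. Consider a compact region in which $0<r<r_g/\xi^2$, and multiply the coefficients by a smooth cutoff, with values in $[0,1]$, equal to one on that region and supported near it. Then (\ref{hyp}) holds, and solutions are unchanged as long as their support stays in the region. The radial simulation is thus raised to any order on the same lattice, with the same shift and a two-state coin.

The angular directions and the mass can be restored. Let $x\in\mathbb R^3$ have modulus $\xi\varrho$ and the direction given by the two angles, and let $(e_a^i)$ be the positive square root of the matrix $(h^{ik})$. Then $\beta^i=0$, and the coordinate speed of light is $\xi\sqrt{r/r_g}$ radially and $\xi\varrho/r$ tangentially. On any compact region that avoids the singularity, both speeds are less than one if $\xi$ is small enough. With a cutoff as before, a four-state walk on the cubic lattice follows any smooth massive wave packet contained in that region, across the horizon, with the accuracy (\ref{main}) or (\ref{allorders}).

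To sum up, the nearest-neighbour walk (\ref{walk}) converges to the curved Dirac equation at every prescribed order, in every dimension, with no increase in the number of shifts per unit time. Three restrictions accompany this statement: the stroboscope, the light-cone condition and the trace condition. We now examine how far each is forced.

The period cannot stay bounded as the order grows. The following statement is a unitary relative of the order barriers for difference schemes \cite{IS}. It assumes nothing about the dependence of the coins on the site or on $\eps$.

\medskip\noindent
(IV) {\it Fix $n\ge1$. Suppose that a family of walks (\ref{walk}) satisfies $\|\Psi_n-\psi(n\eps)\|_\eps=o(\eps^n)$ for every $\psi(0)\in C_c^\infty$. Then all eigenvalues of $nA^i(0,x)$ belong to $J=\{-n,-n+2,\dots,n\}$. By continuity, they do not depend on $x$.}
\medskip

Take $i=1$. After $n$ steps, $\Psi_n(x)=\sum_{\mu\in J^d}a_\mu(x)\Psi_0(x+\eps\mu)$, with matrices $\|a_\mu\|\le1$. Let $\bar a_l$ be the sum of the $a_\mu$ with $\mu_1=l$, and fix an open ball $\mathcal B$. Apply the hypothesis to finitely many initial states, equal to $y_1^kv$ for $y$ near the closure of $\mathcal B$, where $0\le k\le n$ and $v$ runs over a basis of $\mathbb C^N$. For each $x\in\mathcal B$, combine them, with bounded coefficients, into $(y_1-x_1)^kv$. For this state, the walk gives $\eps^k\sum_ll^k\bar a_l(x)v$ at the site $x$. By (\ref{reg}), (\ref{symbols}) and Sobolev's inequality, the exact solution at $x$ is $\eps^k(nA^1)^kv+O(\eps^{k+1})$, uniformly on $\mathcal B$. Thus, in the norm $\|\cdot\|_\eps$ restricted to $\mathcal B$,
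\[
\sum_{l\in J}l^k\,\bar a_l=(nA^1)^k+o(1),\qquad k=0,\dots,n .
\]
This Vandermonde system gives $\bar a_l=\mathcal L_l(nA^1)+o(1)$, where the $\mathcal L_l$ are the Lagrange interpolation polynomials of the $n+1$ points of $J$.

Now run the walk on $e^{\ii\kappa x_1/\eps}\phi(x)$, with $\kappa$ real and $\phi\in C_c^\infty(\mathcal B)$. Up to $o(1)$ in norm, the result is $e^{\ii\kappa x_1/\eps}\Theta\phi$, where $\Theta=\sum_le^{\ii\kappa l}\mathcal L_l(nA^1)$. Conservation of probability gives $\int|\Theta\phi|^2=\int|\phi|^2$ in the limit, for every $\phi$, so $\Theta$ is unitary at each point of $\mathcal B$. For an eigenvalue $y$ of $nA^1$, the trigonometric polynomial $\sum_l\mathcal L_l(y)e^{\ii\kappa l}$ therefore has modulus one. It must be a single monomial, since otherwise its two extreme terms would leave a nonzero frequency in its squared modulus. The identities $\sum_l\mathcal L_l(y)=1$ and $\sum_ll\,\mathcal L_l(y)=y$ then give $y\in J$, which proves (IV).

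So, if the coordinate speed of light along some axis varies on the initial slice, order $p$ requires $n\ge p$. No choice of coins takes the two-step stroboscope of \cite{DBD13} beyond second order, and the period in (\ref{allorders}) has to be unbounded.

The light-cone threshold cannot be raised either. This is the Courant--Friedrichs--Lewy condition \cite{CFL}, which has a short proof here. Suppose that walks with arbitrary coins converge for all $\psi(0)\in C_c^\infty$, uniformly over observation times that become dense in $[0,T]$. The coins and the other shifts commute with $x_i$, and $S_i^\dagger x_iS_i=x_i-\eps Z$. The mean position $\langle x_i\rangle$ of a walker thus changes by at most $\eps$ per step. All supports stay in a bounded set, so the means converge, and $|d\langle x_i\rangle/dt|\le1$ for the solution. But (\ref{pde}) gives $d\langle x_i\rangle/dt=-\langle A^i\rangle$, and $\psi(t)$ can be any element of $C_c^\infty$. Hence $\|A^i\|\le1$ for $0\le t\le T$.

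Finally, suppose that the period is fixed and the coins are smooth, and that one period $F$ has (\ref{pde}) as its formal limit, $F=E+O(\eps^2)$. The determinant of $\sigma_F$ does not depend on $\kappa$, whereas $\det\sigma_E=1+\ii n\sum_i\kappa_i\tr A^i+\dots$. Hence $\tr A^i=0$. This is a local form of the index of one-dimensional walks \cite{GNVW}. Within this class of walks, a metric with $g_{0i}\ne0$ therefore needs a coin larger than the spinor. The argument does not cover walks that pair sites or change the shift, as in \cite{AF,Deb}.

Several questions remain. The period $n_0$ produced by our proof is very large, far above the lower bound $p$, and the smallest period for a given order is unknown. Short explicit coin sequences of order three or four would be of direct use in experiments. The borderline case $\sup\|A^i\|=1$, where the two light cones touch, is not decided here. It would also be natural to ask whether analytic metrics allow exponentially small errors.

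Lastly, our estimates concern one particle at wavelengths longer than the lattice step, and they say nothing about fermion doubling. Combining the present corrections with the doubler-free walks of \cite{GS} would be a first step towards accurate automata for interacting fields in curved space-time.

\end{document}
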